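\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\crg}{cr}

\begin{document}

\title{A short proof for the 2-page crossing number of $K_{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2012, \'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos, and Salazar showed
that the least number of crossings in a 2-page book drawing of $K_n$ is Hill's
number
\[
Z(n):=\frac14\left\lfloor\frac n2\right\rfloor
\left\lfloor\frac{n-1}2\right\rfloor
\left\lfloor\frac{n-2}2\right\rfloor
\left\lfloor\frac{n-3}2\right\rfloor .
\]
We give a direct proof of this theorem. Each crossing is charged to the edge
that joins its two middle vertices, and the charge of each edge is bounded from
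below by the triangle inequality. These bounds add up to $Z(n)$ in every
drawing. The proof needs no induction, no theory of $k$-edges, and no linear
algebra. Its equality case supplies the matching upper bound.
\end{abstract}

\section{Introduction}

A \emph{drawing} of a graph places the vertices at distinct points of the plane
and joins adjacent vertices by simple arcs that avoid all other vertices. A
\emph{crossing} consists of two edges and a point interior to both, and
$\crg(D)$ denotes the number of crossings of a drawing $D$. In a \emph{2-page
book drawing} the vertices lie on a line, the \emph{spine}, and every edge stays
in one of the two closed half-planes, or \emph{pages}, that the spine bounds.
The \emph{2-page crossing number} $\nu_2(G)$ is the least value of $\crg(D)$
over such drawings of $G$.

In the late 1950s Hill conjectured that every drawing of $K_n$ has at least
$Z(n)$ crossings \cite{Guy60,HH63}. Bla\v{z}ek and Koman \cite{BK64} attained
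this number with two pages, and \'Abrego, Aichholzer, Fern\'andez-Merchant,
Ramos, and Salazar \cite{twopage} proved that $\nu_2(K_n)=Z(n)$.

The proof in \cite{twopage} has three stages. First, an identity between
crossings and $k$-edges, known for rectilinear drawings \cite{AF05,LVWW04}, is
extended to topological drawings by inspecting the drawings of $K_4$. Next, two
summations by parts restate it in terms of the numbers $E_{\le\le k}$ of
${\le}{\le}k$-edges. Finally, the bound $E_{\le\le k}\ge3\binom{k+3}{3}$ is
proved by induction, keeping track of the edges whose type survives the deletion
of a vertex. This scheme was later applied to monotone \cite{monotone,BFK15},
shellable \cite{shellable}, bishellable \cite{bishellable}, and seq-shellable
drawings \cite{MO18}. The version in \cite{bishellable}, the simplest that we
know, streamlines the induction but retains all three stages.

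Other methods have appeared recently. Streltsova and Wagner \cite{SW25} handled
spherical geodesic drawings through levels in arrangements. In 2026 OpenAI
\cite{OpenAI} proved Hill's conjecture in full; see the expositions by Balko
\cite{Balko26} and Salazar \cite{Salazar26}. That proof, which gives the 2-page
theorem as a special case, combines signed intersection numbers of cycles with
polynomial interpolation and a dimension count in a space of polynomials in four
variables.

In this paper we prove that $\nu_2(K_n)=Z(n)$ by adding up one elementary
inequality over the edges, without using any of the results above. Two
ingredients come from \cite[Section~3]{twopage}: the 2-page matrix, and the idea
of ranking the entries of each color along its rows and columns. Indeed, we
found the argument by unwinding the induction of that paper and summing over
$k$. What is new, as far as we know, is the weight function of
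Lemma~\ref{lem:F}. Its symmetry cancels the terms that depend on the $k$-edges,
so these never have to be counted, and none of the three stages is needed.

In Section~\ref{sec:matrix} we read the crossings off the 2-page matrix. In
Section~\ref{sec:main} we prove the lower bound, find its equality case, and
deduce the upper bound. Section~\ref{sec:remarks} contains some remarks,
including an extension to monotone drawings.

\section{Crossings and the 2-page matrix}\label{sec:matrix}

Let $D$ be a 2-page book drawing of $K_n$, $n\ge3$, with vertices $1,\dots,n$ in
their order along the spine. Color each edge blue or red according to its page.
If $a<b<c<d$ and the edges $ac$ and $bd$ have the same color, then they must
cross. When all edges are semicircles, each such pair crosses once and there are
no other crossings. So we assume from now on that the edges are semicircles.
Every coloring of the edges gives a drawing of this kind.

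The \emph{2-page matrix} of $D$ is the triangular array that has, for $b<c$, the
color of $bc$ in row $b$ and column $c$. The entries to the right of $(b,c)$ are
the edges $bd$ with $d>c$, and those above it are the edges $ac$ with $a<b$. We
attach five numbers to the entry $(b,c)$:
\begin{itemize}
\item $g=c-b-1$ is the number of vertices between $b$ and $c$;
\item $x$ and $\bar x$ count the entries to its right that have the same and the
opposite color, respectively;
\item $y$ and $\bar y$ count the entries above it that have the same and the
opposite color, respectively.
\end{itemize}
Since $x+\bar x=n-c$ and $y+\bar y=b-1$, we have
\begin{equation}\label{eq:total}
(x+y)+(g+\bar x+\bar y)=n-2 .
\end{equation}
We omit the dependence on $(b,c)$ from the notation, and $\sum_{b<c}$ denotes a
sum over all $\binom n2$ entries.

\begin{proposition}\label{prop:count}
$\displaystyle \crg(D)=\sum_{b<c}(xy+\bar x\bar y)$.
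\end{proposition}

\begin{proof}
A crossing on vertices $a<b<c<d$ with given $b$ and $c$ is a choice of an entry
$(a,c)$ above $(b,c)$ and an entry $(b,d)$ to its right, of equal colors. There
are $xy$ choices in the color of $(b,c)$ and $\bar x\bar y$ in the other.
\end{proof}

The next lemma identifies two sums that do not depend on the coloring.

\begin{lemma}\label{lem:rows}
For every real function $F$ on $\{0,\dots,n-2\}$,
\[
\sum_{b<c}\bigl(F(x)+F(g+\bar x)\bigr)
=\sum_{b<c}\bigl(F(y)+F(g+\bar y)\bigr)
=2\sum_{b<c}F(g).
\]
\end{lemma}

\begin{proof}
Consider a row with $p$ blue and $q$ red entries. Along it, $g$ takes each of
the values $0,\dots,p+q-1$ once, and $g+\bar x=p+q-1-x$. On the blue entries,
$x$ runs through $0,\dots,p-1$, and so $g+\bar x$ runs through $q,\dots,p+q-1$.
On the red entries, $x$ runs through $0,\dots,q-1$ and $g+\bar x$ through
$p,\dots,p+q-1$. These four lists together contain each of $0,\dots,p+q-1$
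exactly twice. Summing over the rows gives the claim for $x$. The same argument
on the columns gives the claim for $y$.
\end{proof}

\section{The 2-page crossing number}\label{sec:main}

We now choose the function $F$. Let
\[
\mu=\frac{n-1}{2}\qquad\text{and}\qquad
F(k)=\sum_{r=1}^{k}|r-\mu|\quad(0\le k\le n-2).
\]

\begin{lemma}\label{lem:F}
{\rm(a)} For $0\le k\le n-2$ we have $F(k)+F(n-2-k)=F(n-2)$.

{\rm(b)} For nonnegative integers $u,s,t$ with $u+s+t\le n-2$,
\[
st\ \ge\ F(u+s)+F(u+t)-F(u)-F(u+s+t),
\]
with equality if and only if $st=0$ or $u+s+t\le\mu$.
\end{lemma}

\begin{proof}
Part (a) holds because the sequence $|r-\mu|$, $r=1,\dots,n-2$, reads the same
backwards. In (b), the right-hand side is
\[
\sum_{r=u+1}^{u+t}\bigl(|r-\mu|-|r+s-\mu|\bigr).
\]
By the triangle inequality each of these $t$ terms is at most $s$. For $s>0$, a
term equals $s$ exactly when $r+s\le\mu$.
\end{proof}

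\begin{theorem}\label{thm:lower}
We have $\crg(D)\ge Z(n)$. Equality holds if and only if every entry of the
2-page matrix of $D$ satisfies both of the following:
\begin{enumerate}
\item[\rm(i)] $xy=0$ or $x+y\le\mu$;
\item[\rm(ii)] $\bar x\bar y=0$ or $g+\bar x+\bar y\le\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
At each entry, Lemma~\ref{lem:F}(b) with $u=0$ and with $u=g$ gives
\begin{align*}
xy&\ge F(x)+F(y)-F(x+y),\\
\bar x\bar y&\ge F(g+\bar x)+F(g+\bar y)-F(g)-F(g+\bar x+\bar y),
\end{align*}
and (i) and (ii) are the respective conditions for equality. By
\eqref{eq:total} and Lemma~\ref{lem:F}(a), we have
$F(x+y)+F(g+\bar x+\bar y)=F(n-2)$. Adding the two inequalities over all
entries, and using Proposition~\ref{prop:count} and Lemma~\ref{lem:rows}, we get
\begin{equation}\label{eq:bound}
\crg(D)\ \ge\ 3\sum_{b<c}F(g)-\binom n2F(n-2).
\end{equation}

The right-hand side depends only on $n$, and it remains to check that it is
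$Z(n)$. Exactly $\binom{n-r}{2}$ entries have $g\ge r$, so it equals
\[
\sum_{r=1}^{n-2}|r-\mu|\left(3\binom{n-r}{2}-\binom n2\right)
=3\sum_j j^3-\mu(\mu-1)\sum_j j .
\]
Here we substituted $n=2\mu+1$ and paired the terms $r=\mu\pm j$, so $j$ runs
over the positive numbers among $\mu-1,\mu-2,\dots$. If $n=2m+1$, then
$j=1,\dots,m-1$, and the value is
\[
3\binom m2^2-m(m-1)\binom m2=\binom m2^2=Z(n).
\]
If $n=2m+2$, then $j=\frac12,\frac32,\dots,m-\frac12$, and the value is
\[
3\cdot\frac{m^2(2m^2-1)}{8}-\left(m^2-\frac14\right)\frac{m^2}{2}
=\frac{m^2(m^2-1)}{4}=Z(n).\qedhere
\]
\end{proof}

The equality case lets us verify the classical construction of Bla\v{z}ek and
Koman \cite{BK64} without counting its crossings, and this completes the proof
of the main result.

\begin{theorem}[\cite{twopage}]\label{thm:main}
For all $n\ge1$, the 2-page crossing number of $K_n$ equals $Z(n)$.
\end{theorem}

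\begin{proof}
For $n\le2$ both numbers are $0$. For $n\ge3$, by Theorem~\ref{thm:lower} it is
enough to give a coloring that satisfies (i) and (ii). Color the integers with
period $n$, in alternating blocks of $\lfloor n/2\rfloor$ blue and
$\lceil n/2\rceil$ red integers, and give the edge $bc$ the color of $b+c$. For
fixed $b<c$, the entries
\[
(1,c),\ \dots,\ (b-1,c),\ (b,c),\ (b,c+1),\ \dots,\ (b,n)
\]
have the colors of the consecutive integers $c+1,\dots,b+n$. Exactly $x+y+1$ of
these integers have the color of $b+c$.

This interval contains fewer than $n$ integers, so
$x+y\le\lceil n/2\rceil-1\le\mu$, which gives (i). If $\bar x\bar y>0$, the
opposite color occurs in the interval on both sides of $b+c$, so the interval
contains the whole block of $b+c$. Then $x+y+1\ge\lfloor n/2\rfloor$, and
\eqref{eq:total} yields $g+\bar x+\bar y\le\lceil n/2\rceil-1\le\mu$, which
gives (ii).
\end{proof}

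\section{Concluding remarks}\label{sec:remarks}

In the language of \cite{twopage}, the edge $bc$ is an $(x+y)$-edge, and the two
summands in \eqref{eq:total} count the vertices on its two sides. Thus
Lemma~\ref{lem:F}(a) is the point at which the $k$-edges drop out. Combining a
symmetry with a nonnegativity statement in this way is reminiscent of the use of
Dehn--Sommerville relations for polytopes and in \cite{SW25}.

The argument also recovers the lower bound of \cite{monotone,BFK15} for
\emph{monotone} drawings in which adjacent edges meet only at their common end.
Here the vertices $1,\dots,n$ have increasing abscissae, and each edge meets
every vertical line at most once. For $b<c$, let $g_1$ count the vertices
between $b$ and $c$ that lie above $bc$. Let $x_1$ count the edges $bd$, $d>c$,
that pass above $c$, and let $y_1$ count the edges $ac$, $a<b$, that pass above
$b$. Define $g_2,x_2,y_2$ likewise with ``below''. An edge counted by $x_i$
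crosses every edge counted by $y_i$, and $bc$ crosses every edge that joins a
vertex counted by $g_1$ to one counted by $g_2$. No pair of edges arises twice,
so
\[
\crg(D)\ge\sum_{b<c}(x_1y_1+x_2y_2+g_1g_2).
\]
Apply Lemma~\ref{lem:F}(b) to the three products, with $u=g_1$, $u=g_2$, and
$u=0$. With Lemma~\ref{lem:F}(a), this shows that the term of $(b,c)$ is at
least
\[
\sum_{i=1}^{2}\bigl(F(g_i+x_i)+F(g_i+y_i)\bigr)-F(g)-F(n-2).
\]
Now $g_1+x_1$ is the number of edges that leave $b$ to the right above $bc$.
For fixed $b$ it therefore takes each of the values $0,\dots,n-b-1$ once, just
as $g$ does. Hence $\sum_{b<c}F(g_1+x_1)=\sum_{b<c}F(g)$. By symmetry the same
holds for the other three terms, and \eqref{eq:bound} follows.

Besides Theorem~\ref{thm:main}, the paper \cite{twopage} describes the crossing
optimal 2-page drawings, and shows that for even $n$ there is essentially only
one. We have not reproved that description. Conditions (i) and (ii) characterize
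the same drawings entry by entry, and it would be interesting to know whether
they lead to a short proof of it.

\begin{thebibliography}{99}

\bibitem{bishellable}
B.~M. \'Abrego, O. Aichholzer, S. Fern\'andez-Merchant, D. McQuillan, B. Mohar,
P. Mutzel, P. Ramos, R.~B. Richter, and B. Vogtenhuber.
Bishellable drawings of $K_n$.
\emph{SIAM J. Discrete Math.} 32 (2018), 2482--2492. arXiv:1510.00549.

\bibitem{twopage}
B.~M. \'Abrego, O. Aichholzer, S. Fern\'andez-Merchant, P. Ramos, and
G. Salazar. The 2-page crossing number of $K_n$.
\emph{Discrete Comput. Geom.} 49 (2013), 747--777. arXiv:1206.5669.

\bibitem{monotone}
B.~M. \'Abrego, O. Aichholzer, S. Fern\'andez-Merchant, P. Ramos, and
G. Salazar. More on the crossing number of $K_n$: monotone drawings.
\emph{Electron. Notes Discrete Math.} 44 (2013), 411--414.

\bibitem{shellable}
B.~M. \'Abrego, O. Aichholzer, S. Fern\'andez-Merchant, P. Ramos, and
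G. Salazar. Shellable drawings and the cylindrical crossing number of $K_n$.
\emph{Discrete Comput. Geom.} 52 (2014), 743--753.

\bibitem{AF05}
B.~M. \'Abrego and S. Fern\'andez-Merchant.
A lower bound for the rectilinear crossing number.
\emph{Graphs Combin.} 21 (2005), 293--300.

\bibitem{Balko26}
M. Balko. Proof of the Harary--Hill conjecture: an exposition.
arXiv:2610.34444, 2026.

\bibitem{BFK15}
M. Balko, R. Fulek, and J. Kyn\v{c}l. Crossing numbers and combinatorial
characterization of monotone drawings of $K_n$.
\emph{Discrete Comput. Geom.} 53 (2015), 107--143.

\bibitem{BK64}
J. Bla\v{z}ek and M. Koman. A minimal problem concerning complete plane graphs.
In \emph{Theory of Graphs and its Applications}, Czechoslovak Academy of
Sciences, Prague, 1964, 113--117.

\bibitem{Guy60}
R.~K. Guy. A combinatorial problem.
\emph{Nabla (Bull. Malayan Math. Soc.)} 7 (1960), 68--72.

\bibitem{HH63}
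F. Harary and A. Hill. On the number of crossings in a complete graph.
\emph{Proc. Edinburgh Math. Soc.} 13 (1963), 333--338.

\bibitem{LVWW04}
L. Lov\'asz, K. Vesztergombi, U. Wagner, and E. Welzl.
Convex quadrilaterals and $k$-sets.
In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342,
Amer. Math. Soc., 2004, 139--148.

\bibitem{MO18}
P. Mutzel and L. Oettershagen. The crossing number of seq-shellable drawings of
complete graphs. arXiv:1803.07515, 2018.

\bibitem{OpenAI}
OpenAI. The crossing number of complete graphs. Preprint, 2026.
\url{https://github.com/openai/math}.

\bibitem{Salazar26}
G. Salazar. The proof of the Harary--Hill conjecture: a detailed exposition and
an extension to rotation systems. arXiv:2611.03515, 2026.

\bibitem{SW25}
E. Streltsova and U. Wagner. Sublevels in arrangements and the spherical arc
crossing number of complete graphs. arXiv:2504.07770, 2025.

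\end{thebibliography}

\end{document}
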